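\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\op}{\mathrm{op}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Quadratic forms are extremal for algorithmic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a sum of leave-one-out type, each of whose terms may depend on the whole sample, fluctuates no more than the Rademacher quadratic form built from its matrix of sensitivities. The comparison holds up to an absolute constant, for every moment and every Orlicz norm. The sensitivities may be random and unbounded, and the bound is attained for every deterministic matrix. In particular, such sums obey the Hanson--Wright inequality in metric spaces of finite subgaussian diameter. As an application, we determine the largest leave-one-out error that a given stability kernel permits. We also carry the logarithm-free generalization bound of the iid theory over to Markov chains, and to contractive processes with unbounded losses. The proof is a decoding argument in which only directed cycles of influence cost entropy.
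\end{abstract}

\section{Introduction}
A generalization bound is a concentration inequality for a sum of dependent terms: the $i$th term is the loss, on the $i$th example, of a hypothesis fitted to all of the examples. Stability assumptions limit this dependence. Suppose that the sample is iid, that the loss lies in $[0,M]$, and that replacing one example changes the loss at any point by at most $\gamma$. Then, with probability at least $1-\delta$, the true and empirical risks satisfy
\begin{equation}\label{eq:unif}
|R-\hat R|\le C\Big(\gamma\log\frac2\delta+M\sqrt{\frac{\log(2/\delta)}n}\Big).
\end{equation}
This bound concludes a long line of work \citep{BE02,FV18,FV19,BKZ20,NN26a} and is optimal as a function of $\gamma$ and $M$ \citep{D26,NN26b}.

A single number is, however, a coarse description of stability. The influence of an example may be unbounded \citep{K14}, or concentrated on nearby test points \citep{DHS21}. When the data are dependent, one source of randomness may move several examples at once \citep{MR10}. These situations have been treated separately. A description that fits all of them is a matrix $\Omega$, possibly random, whose entry $\Omega_{ij}$ bounds the effect of the $j$th variable on the $i$th term. What does this matrix imply about the sum?

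One obstruction to concentration is evident. The sum might be the quadratic form $\sum_{i\ne j}\Omega_{ij}\eta_i\eta_j$ in independent signs. We show that it is the only obstruction: after the independent part of the sum is removed, no amount of nonlinearity can enlarge the moments by more than an absolute factor.

\paragraph{Main results.}
The central result is the comparison inequality of Theorem~\ref{thm:main}. It is two-sided for every deterministic matrix and every moment. It yields a Hanson--Wright inequality in unbounded metric spaces (Corollary~\ref{cor:hw}), and it reduces the analysis of a stable algorithm to that of a $U$-statistic of order two (Theorem~\ref{thm:stab}). It also gives generalization bounds for dependent samples (Theorem~\ref{thm:dep}). In particular, (\ref{eq:unif}) holds for stationary Markov chains with $\log(2/\delta)$ multiplied by the mixing time (Theorem~\ref{thm:markov}). Finally, the comparison extends from moments to all Young functions (Theorem~\ref{thm:orlicz}).

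\paragraph{Outline of paper.}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:rel} reviews earlier bounds. The comparison inequality is proved in Section~\ref{sec:main} and applied to learning algorithms in Section~\ref{sec:stab}. Dependent samples are treated in Section~\ref{sec:dep} and Orlicz norms in Section~\ref{sec:orlicz}. Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Random variables take values in Polish spaces. By a metric we mean any measurable pseudometric, so the discrete metric is allowed. We write $\nrm{\cdot}_p$ for the $L_p$ norm, $|\cdot|$ for the Euclidean norm, and $\nrm{\cdot}_F$, $\nrm{\cdot}_\op$ for the Frobenius and operator norms. The letters $C,c$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. The symbols $\eta_i,\eta_i'$ denote fair signs, independent of each other and of everything else.

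Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, and let $Z_{-i}$ be $Z$ without its $i$th coordinate. Integrable real functions $h_1,\dots,h_n$ of $Z$ are \emph{doubly centered} if
\[
\E[h_i\mid Z_{-i}]=0\quad\text{and}\quad\E[h_i\mid Z_i]=0,\qquad i\in[n].
\]
The first condition is the leave-one-out property. If it holds, the second is arranged by subtracting $\E[h_i\mid Z_i]$, which removes a sum of independent variables.

Let $Z^+,Z^-$ be independent copies of $Z$ and put $W=(Z^+,Z^-)$. For $\eps\in\{\pm1\}^n$, the \emph{hybrid} $Z^\eps$ has $i$th coordinate $Z_i^{\eps_i}$. For a function $f$ on $\{\pm1\}^n$, let $\partial_jf$ be its value with $\eps_j=1$ minus its value with $\eps_j=-1$. An \emph{envelope} of $(h_i)$ is a nonnegative matrix $\Omega=\Omega(W)$ such that, almost surely,
\[
|\partial_i\partial_j\,h_i(Z^\eps)|\le\Omega_{ij}\qquad\text{for all $\eps$ and all $i\ne j$}.
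\]
The diagonal entries are arbitrary nonnegative numbers. If changing $Z_j$ changes $h_i$ by at most $\gamma_{ij}$, then $(2\gamma_{ij})$ is an envelope. The \emph{quadratic form} of $\Omega$ is
\[
\Q(\Omega)=\sum_{i,j}\Omega_{ij}\eta_i\eta_j'.
\]

If $Z_i$ lives in a space with metric $\rho_i$, its \emph{subgaussian diameter} $\Delta_i$ \citep{K14} is the least $\sigma$ such that $\Xi_i=\eta_i\rho_i(Z_i^+,Z_i^-)$ satisfies $\E e^{t\Xi_i}\le e^{\sigma^2t^2/2}$ for all $t\in\R$.

We need three facts about quadratic forms. In each of them $p\ge2$. First, hypercontractivity \citep[Chapters 9--10]{OD14} gives, for deterministic $\Omega$,
\begin{equation}\label{eq:hyper}
\nrm{\Q(\Omega)}_{2p}\le3\nrm{\Q(\Omega)}_p .
\end{equation}
Second, if $\Omega$ is nonnegative with zero diagonal, then
\begin{equation}\label{eq:coupled}
\nrm{\Q(\Omega)}_p\le3\Big\Vert\sum_{i\ne j}\Omega_{ij}\eta_i\eta_j\Big\Vert_p .
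\end{equation}
For an even integer $p$ this holds with constant $1$, by expanding both powers and comparing term by term. In general, apply (\ref{eq:hyper}) to an even integer in $[p/2,p]$. Conditioning extends (\ref{eq:coupled}) to random $\Omega$.

Third, let $v_i\ge0$ be independent, with $\E e^{t\eta_iv_i}\le e^{t^2/2}$ for all $t$, and let $a$ be a deterministic matrix with zero diagonal. Then
\begin{equation}\label{eq:hw}
\nrm{\Q\big((a_{ij}v_iv_j)\big)}_p\lesssim\sqrt p\nrm a_F+p\nrm a_\op .
\end{equation}
Indeed, given the products $\eta_j\eta_j'$, this is the Hanson--Wright inequality \citep{RV13} for the variables $\eta_iv_i$ and the matrix $(a_{ij}\eta_j\eta_j')$.

Finally, $H$ denotes Shannon entropy in nats. For a probability measure $\nu$ on $\{\pm1\}^n$, its relative entropy with respect to the uniform measure is $D(\nu)=n\log2-H(\nu)$.

\section{Related work}\label{sec:rel}
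The classical method applies McDiarmid's inequality to the generalization error \citep{BE02}. Its extensions to rare large differences \citep{KN02} and to unbounded metric spaces \citep{K14,MP21} keep the same plan, and all of them lose a factor $\sqrt n$ in the stability term. \citet{FV19} reduced this loss to logarithms. \citet{BKZ20} isolated the underlying problem about leave-one-out sums and reduced the loss to $\log n$, which \citet{NN26a} then removed. Stability notions that depend on the distribution were studied by \citet{DHS21} and \citet{YL23}, among others.

The closest earlier result is Theorem~1 of \citet{NN26b}. For doubly centered functions with deterministic sensitivities $\gamma_{ij}$, it states that
\begin{equation}\label{eq:frob}
\Big\Vert\sum_ih_i\Big\Vert_p\le15\,p\nrm{(\gamma_{ij})}_F,\qquad p\ge2,
\end{equation}
even for Hilbert-valued $h_i$. Those authors show that (\ref{eq:frob}) is sharp at $p=2$, and for constant matrices when $p\le n$. They point out that it need not be sharp for sparse matrices. In the scalar case, Theorem~\ref{thm:main}
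\begin{itemize}
\item[(i)] gives the correct order for every matrix and every $p$, including the Gaussian part of the tail, which (\ref{eq:frob}) does not detect;
\item[(ii)] allows the sensitivities to be random and unbounded.
\end{itemize}

The moments of quadratic forms and of $U$-statistics are well understood \citep{L99,GLZ00}. Second-order concentration inequalities \citep{M17,GSS21} do not imply our result, because they require small second differences of the whole sum. For example, if $Z_i=\pm1$ and $h_i=\prod_jZ_j$, then every sensitivity is $2$, while every second difference of the sum has order $n$. For stable algorithms on mixing data, the bounds of \citet{MR10} carry the factor $\sqrt n$, and those of \citet{Fu23} carry additional logarithms.

Several ideas in the proof are borrowed. \citet{NN26a} interpret an exponential moment as the expected number of fixed points of a random map of the cube, and they pass to general product spaces by using two copies of the sample. We use both devices, but we replace their second-moment count by a conditional entropy. We bound that entropy through the equivalence of threshold processes and random directed graphs, due to \citet{KKT03}. The quantity $\Nn_p$ below is a variant of the norm of \citet{L99}. The expectation that only cycles should matter comes from the Carleman--Fredholm determinant in the Gaussian change of variables formula \citep{UZ00}.

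\section{Concentration via quadratic forms}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $h_1,\dots,h_n$ be doubly centered, with envelope $\Omega$. Then for all $p\ge2$,
\[
\Big\Vert\sum_{i=1}^nh_i(Z)\Big\Vert_p\le C\nrm{\Q(\Omega)}_p .
\]
Conversely, every deterministic nonnegative matrix $\Omega$ with zero diagonal is an envelope of some doubly centered family with $\nrm{\sum_ih_i}_p\ge\nrm{\Q(\Omega)}_p/12$ for all $p\ge2$.
\end{theorem}

Combining the theorem with (\ref{eq:hw}) and Markov's inequality gives a tail bound for unbounded metric spaces.

\begin{corollary}\label{cor:hw}
Let $(h_i)$ be doubly centered, and suppose that for $i\ne j$ and all $\eps$,
\[
|\partial_i\partial_jh_i(Z^\eps)|\le a_{ij}\,\rho_i(Z_i^+,Z_i^-)\,\rho_j(Z_j^+,Z_j^-).
\]
Let $\tilde a$ have zero diagonal and off-diagonal entries $a_{ij}\Delta_i\Delta_j$. Then for $t>0$,
\[
\P\Big(\Big|\sum_ih_i\Big|>t\Big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\nrm{\tilde a}_F^2},\frac t{\nrm{\tilde a}_\op}\Big\}\Big).
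\]
\end{corollary}

Most of the proof takes place on the cube. In Lemmas~\ref{lem:lower}--\ref{lem:tail}, $\Omega\ne0$ is a deterministic nonnegative matrix, $p\ge2$, and $g_1,\dots,g_n:\{\pm1\}^n\to\R$ have uniform mean zero and satisfy
\[
\partial_ig_i=0,\qquad|\partial_jg_i|\le\Omega_{ij}.
\]
We study $G(\eps)=\sum_i\eps_ig_i(\eps)$. Put $A=\Omega+\Omega^{\mathsf T}$, let $r_i$ be the Euclidean norm of the $i$th row of $A$, and define
\[
\Nn_p=\max\big\{x^{\mathsf T}Ax+2\langle r,x\rangle:\ x\in[0,1]^n,\ |x|^2\le p\big\}.
\]
Rescaling $x$ shows that
\begin{equation}\label{eq:scale}
\Nn_{sp}\le s\Nn_p,\qquad s\ge1.
\end{equation}

\begin{lemma}\label{lem:lower}
$\Nn_p\le34\nrm{\Q(\Omega)}_p$.
\end{lemma}
\begin{proof}
For $x\in[-1,1]^n$ with $|x|^2\le p$, let $f_x(\eta)=\prod_i(1+x_i\eta_i)$. Then $f_x\ge0$, $\E f_x=1$, $\E[\eta_if_x]=x_i$ and $\E f_x^2\le e^p$. With $q=p/(p-1)$, H\"older's inequality gives $\E f_x^q\le(\E f_x^2)^{q-1}$, so $\nrm{f_x}_q\le e$. Now fix such an $x$ in $[0,1]^n$. Then
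\[
x^{\mathsf T}\Omega x=\E[\Q(\Omega)f_x(\eta)f_x(\eta')]\le e^2\nrm{\Q(\Omega)}_p .
\]
Next condition on $\eta'$, put $y_i=\sum_j\Omega_{ij}\eta_j'$, and use the vector with entries $x_i\,\mathrm{sign}(y_i)$ in place of $x$. Averaging over $\eta'$ gives $\sum_ix_i\E|y_i|\le e\nrm{\Q(\Omega)}_p$. By Khinchin's inequality, the $i$th row of $\Omega$ has norm at most $\sqrt3\,\E|y_i|$. The columns are treated in the same way. Hence $\Nn_p\le(2e^2+4\sqrt3\,e)\nrm{\Q(\Omega)}_p$.
\end{proof}

Set
\[
\kappa=2\Nn_p/p,\qquad\lambda=1/(4\kappa).
\]
The next lemma says that $A$ has small norms once at most $p$ coordinates are set aside.

\begin{lemma}\label{lem:pin}
There is a partition $[n]=I\cup K$ with $|I|\le p$ such that the principal submatrix $A_K$ satisfies $\nrm{A_K}_\op\le\kappa$, and
\begin{equation}\label{eq:pin}
\sum_{i\in K}\Big(r_i+\sum_{j\in I}A_{ij}\Big)^2\le\kappa^2p,\qquad
\sum_{i,j\in I}A_{ij}+2\sum_{i\in I}r_i\le\Nn_p .
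\end{equation}
\end{lemma}
\begin{proof}
Let $x$ maximize $\Psi(x)=x^{\mathsf T}Ax+2\langle r,x\rangle-\kappa|x|^2$ over $[0,1]^n$. If $|x|^2>p$, then (\ref{eq:scale}) gives $\Psi(x)\le(\Nn_p/p-\kappa)|x|^2<0=\Psi(0)$, which is impossible. So $|x|^2\le p$. Take $I=\{i:x_i=1\}$. Then $|I|\le p$, and the second inequality in (\ref{eq:pin}) follows by testing $\Nn_p$ on the indicator of $I$.

For $i\in K$, the partial derivative $2((Ax)_i+r_i-\kappa x_i)$ vanishes. This is clear if $0<x_i<1$. If $x_i=0$, the derivative is nonpositive by maximality and nonnegative because $A,r,x\ge0$. Therefore $r_i+\sum_{j\in I}A_{ij}\le\kappa x_i$, which gives the first inequality in (\ref{eq:pin}).

Finally, let $v\ge0$ be supported on $K$. For small $t>0$,
\[
0\ge\Psi(x+tv)-\Psi(x)=t^2(v^{\mathsf T}Av-\kappa|v|^2).
\]
The norm of a symmetric nonnegative matrix is attained by its quadratic form on a nonnegative vector, so $\nrm{A_K}_\op\le\kappa$.
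\end{proof}

We now let $\eps$ have an arbitrary law $\nu$, and we encode it by a vector of thresholds. Let $\sigma(a)=e^a/(2\cosh a)$ be the logistic distribution function, and let $\Lambda$ be the law of $n$ independent variables with this distribution. Call $x\in\{\pm1\}^n$ \emph{consistent} with $t\in\R^n$ if
\[
x_i\big(\lambda g_i(x)-t_i\big)>0\qquad\text{for all }i.
\]
Given $\eps$, draw $T$ from $\Lambda$ conditioned on the event that $\eps$ is consistent with $T$.

\begin{lemma}\label{lem:info}
$\displaystyle\lambda\,\E G(\eps)\le D(\nu)+H(\eps\mid T)+\E\sum_i\log\cosh(\lambda g_i(\eps))$.
\end{lemma}
\begin{proof}
The conditioning event has $\Lambda$-probability
\[
\prod_i\sigma(\lambda\eps_ig_i)=2^{-n}\exp\Big(\lambda G-\sum_i\log\cosh(\lambda g_i)\Big).
\]
Minus the logarithm of this number is the relative entropy, with respect to $\Lambda$, of the law of $T$ given $\eps$. Its expectation is at least the mutual information $H(\eps)-H(\eps\mid T)$. Rearranging gives the claim.
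\end{proof}

The main step is to show that the thresholds nearly determine $\eps$, whatever its law.

\begin{lemma}\label{lem:decode}
$H(\eps\mid T)\le2p$.
\end{lemma}
\begin{proof}
Order the coordinates so that $I$ comes first and $r_i$ is nonincreasing along $K$. Let $\mathcal E_i$ be the event that some $x$ consistent with $T$ agrees with $\eps$ before coordinate $i$ and has $x_i\ne\eps_i$. Since $\eps$ is itself consistent, $\mathcal E_i$ says that both values of the $i$th coordinate extend $\eps_1^{i-1}$ to a consistent point. Thus $\mathcal E_i$ is determined by $(T,\eps_1^{i-1})$, and outside $\mathcal E_i$ this pair determines $\eps_i$. By the chain rule,
\[
H(\eps\mid T)\le\Big(|I|+\sum_{i\in K}\P(\mathcal E_i)\Big)\log2 .
\]
It suffices to show that $\sum_{i\in K}\P(\mathcal E_i)\le p$. Fix $i\in K$ and let $V=\{j:j\ge i\}\subseteq K$.

\emph{Margins.} Given $\eps$, the margins $m_j=\eps_j(\lambda g_j(\eps)-T_j)$ are independent. With $a=\lambda\eps_jg_j(\eps)$ and $t\ge0$,
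\[
\P(m_j>t\mid\eps)=\frac{\sigma(a-t)}{\sigma(a)}\ge e^{-2t},
\]
because $(\log\sigma)'\le2$. We may therefore assume that $m_j\ge Y_j$, where the $Y_j$ are independent exponential variables of rate $2$.

Suppose that $x$ witnesses $\mathcal E_i$, and let $J$ be the set on which $x$ and $\eps$ differ, so that $i\in J\subseteq V$. For $j\in J$, the threshold $T_j$ lies between $\lambda g_j(\eps)$ and $\lambda g_j(x)$. Since $g_j$ does not depend on coordinate $j$,
\begin{equation}\label{eq:sustain}
Y_j\le\lambda|g_j(\eps)-g_j(x)|\le\lambda\sum_{l\in J\setminus\{j\}}A_{jl},\qquad j\in J.
\end{equation}
Say that $j$ \emph{passes} a set $U$ if $Y_j\le\lambda\sum_{l\in U\setminus\{j\}}A_{jl}$. Put $V_0=V$ and $V_{s+1}=\{j\in V_s:j\text{ passes }V_s\}$. By (\ref{eq:sustain}) and induction, $J\subseteq V_s$ for every $s$. So $\mathcal E_i$ implies $i\in\bigcap_sV_s$.

\emph{A random graph.} Form a directed graph on $V$ that contains each edge $j\to l$, $j\ne l$, independently with probability $1-e^{-2\lambda A_{jl}}$. Run the same recursion, where now $j$ passes $U$ if it has an edge into $U$. We claim that the sequence $(V_s)$ has the same law in the two models.

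In both models, different vertices use independent randomness, passing is monotone in $U$, and $j$ passes $U$ with probability $1-\exp(-2\lambda\sum_{l\in U\setminus\{j\}}A_{jl})$. Fix a decreasing sequence $V=U_0\supseteq U_1\supseteq\cdots$. The event that $V_s=U_s$ for all $s$ is an intersection of one event for each $j$, which prescribes the first $U_s$ (if any) that $j$ fails to pass. The events ``$j$ passes $U_s$'' are nested, so this event has the same probability in both models. The claim follows.

\emph{Cycles.} In the graph model, every vertex of $\bigcap_sV_s$ has an edge into that set. If $i$ belongs to it, follow edges from $i$ until a vertex $j$ is repeated. This produces a path from $i$ to $j\in V$, possibly empty, and a cycle of length at least $2$ through $j$. All of the edges used are distinct.

Let $P=2\lambda A_K$. Its entries dominate the edge probabilities, and $\nrm P_\op\le1/2$. For $b\ge2$ we have $(P^b)_{jj}\le2^{2-b}|Pe_j|^2\le2^{2-b}(2\lambda r_j)^2$. With $\Pi=\sum_{a\ge0}P^a$, the union bound gives
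\[
\P(\mathcal E_i)\le\sum_{j\ge i}\Pi_{ij}\sum_{b\ge2}(P^b)_{jj}
\le8\lambda^2\sum_{j\ge i}\Pi_{ij}r_j^2
\le8\lambda^2\sum_{j\in K}\Pi_{ij}r_ir_j .
\]
The last step uses the ordering, by which $r_j\le r_i$ for $j\ge i$. Since $\nrm\Pi_\op\le2$, summing over $i$ and using (\ref{eq:pin}) yields
\[
\sum_{i\in K}\P(\mathcal E_i)\le16\lambda^2\sum_{i\in K}r_i^2\le16\lambda^2\kappa^2p=p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:size}
If $D(\nu)\le p$, then $\E\sum_i\log\cosh(\lambda g_i(\eps))\le p$.
\end{lemma}
\begin{proof}
We use the coupling of \citet{M96}. Let $\alpha_j=\E[\eps_j\mid\eps_1^{j-1}]$. Obtain $\tilde\eps$ from $\eps$ by flipping each coordinate $j$ with $\eps_j\alpha_j>0$ with probability $|\alpha_j|/(1+|\alpha_j|)$, using fresh randomness. Given $\eps_1^{j-1}$ and the earlier flips, $\tilde\eps_j$ is a fair sign. Hence $\tilde\eps$ is uniform. The numbers $w_j=\P(\tilde\eps_j\ne\eps_j\mid\eps)$ are at most $|\alpha_j|$, so the chain rule and Pinsker's inequality give $\E|w|^2\le2p$. Moreover,
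\[
|g_i(\eps)|\le\E\big[|g_i(\tilde\eps)|\bigm|\eps\big]+\sum_{j\in I}A_{ij}+\sum_{j\in K}A_{ij}w_j,
\]
and $\E g_i(\tilde\eps)^2\le r_i^2$ by the Efron--Stein inequality. Lemma~\ref{lem:pin} and the symmetry of $A$ now give
\[
\Big(\E\sum_{i\in K}g_i(\eps)^2\Big)^{1/2}\le\kappa\sqrt p+\kappa\sqrt{2p},\qquad
\E\sum_{i\in I}|g_i(\eps)|\le\Nn_p+\kappa\sqrt p\,\sqrt{2p}\le2\kappa p .
\]
Use $\log\cosh a\le a^2/2$ on $K$ and $\log\cosh a\le|a|$ on $I$. The total is at most $(1+\sqrt2)^2p/32+p/2\le p$.
\end{proof}

\begin{lemma}\label{lem:tail}
For uniform $\eps$, we have $\P(|G|>32\Nn_p)\le2e^{-p}$ and $\nrm G_p\le56\,\Nn_p$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:info}--\ref{lem:size}, $\E_\nu G\le4p/\lambda=32\Nn_p$ whenever $D(\nu)\le p$. If the event $\{G>32\Nn_p\}$ had probability at least $e^{-p}$, the uniform measure conditioned on it would violate this bound. The same applies to $-G$, which proves the first claim. By (\ref{eq:scale}), $\P(|G|>32s\Nn_p)\le2e^{-sp}$ for $s\ge1$. Integrating gives $\E|G/(32\Nn_p)|^p\le1+2\Gamma(p+1)p^{-p}\le3$.
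\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
\Theta(W)=\sum_i\big[h_i(Z^+)-h_i(Z_i^-,Z_{-i}^+)-h_i(Z_i^+,Z_{-i}^-)+h_i(Z^-)\big].
\]
Double centering gives $\E[\Theta\mid Z^+]=\sum_ih_i(Z^+)$, so by Jensen's inequality it suffices to bound $\nrm\Theta_p$. Let $\eps$ be uniform and independent of $W$. Exchanging $Z_i^+$ and $Z_i^-$ wherever $\eps_i=-1$ preserves the law of $W$, and it turns $\Theta$ into
\begin{equation}\label{eq:sym}
\sum_i\eps_ig_i(\eps),\qquad g_i(\eps)=\varphi_i(\eps)-\varphi_i(-\eps),\qquad\varphi_i(\eps)=\partial_ih_i(Z^\eps).
\end{equation}
Fix $W$. The function $g_i$ does not depend on $\eps_i$. It is odd, so it has mean zero, and it satisfies $|\partial_jg_i|\le2\Omega_{ij}$. If $\Omega=0$, it vanishes. Otherwise Lemmas~\ref{lem:lower} and~\ref{lem:tail} apply with the matrix $2\Omega$. Taking $p$th powers and integrating over $W$ proves the upper bound.

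For the converse, let the $Z_i$ be fair signs and take $h_i=\frac14Z_i\sum_j\Omega_{ij}Z_j$. This family is doubly centered with envelope $\Omega$, and (\ref{eq:coupled}) gives the lower bound.
\end{proof}

Two examples show what is gained. Let $\Omega_{ij}=1$ when $0<|i-j|\le k$, and let the other entries be zero. Theorem~\ref{thm:main} gives the order $\sqrt{pnk}+pk$, whereas (\ref{eq:frob}) gives $p\sqrt{nk}$. Next, let the first variable influence all the other terms, so that $\Omega_{i1}=1$ for $i>1$ and the other entries are zero. Both matrix norms equal $\sqrt{n-1}$, so even (\ref{eq:hw}) yields only $p\sqrt n$. But here $\Q(\Omega)=\eta_1'\sum_{i>1}\eta_i$, and Theorem~\ref{thm:main} gives $\sqrt{pn}$.

\section{Application to algorithmic stability}\label{sec:stab}
Let $S=(Z_1,\dots,Z_n)$ be iid with law $\mu$, and let $u(S,z)\in\R$ be the loss at $z$ of the hypothesis trained on $S$. We assume that $u$ is integrable, but not that it is bounded or symmetric in the sample. The true and empirical risks are
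\[
R=\int u(S,z)\,d\mu(z),\qquad\hat R=\frac1n\sum_iu(S,Z_i).
\]
Write $s^{j\leftarrow x}$ for the sample $s$ with its $j$th point replaced by $x$. Given a kernel $b\ge0$ that is integrable under $\mu\otimes\mu$, call the algorithm \emph{$b$-stable} if, for all $s,j,x,z$,
\[
|u(s,z)-u(s^{j\leftarrow x},z)|\le b(z,s_j)+b(z,x).
\]
Uniform stability is the case of a constant kernel. The locally elastic stability of \citet{DHS21} implies this condition, by deleting $s_j$ and inserting $x$. Total Lipschitz stability \citep{K14} is also covered, as we explain below.

Let $u_i(S,z)=\int u(S^{i\leftarrow x},z)\,d\mu(x)$, which does not involve $Z_i$, and define the leave-one-out quantities
\[
R^\del=\frac1n\sum_i\int u_i(S,z)\,d\mu(z),\qquad\hat R^\del=\frac1n\sum_iu_i(S,Z_i).
\]
With $\bar u(z)=\E u(S,z)$, the \emph{sampling error} is the iid average
\[
E_n=\frac1n\sum_i\big(\E\bar u(Z_i)-\bar u(Z_i)\big).
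\]

\begin{theorem}\label{thm:stab}
Let $\U=\sum_{i\ne j}\eta_i\eta_j\,b(Z_i,Z_j)$. Every $b$-stable algorithm satisfies
\begin{equation}\label{eq:stab}
\nrm{R^\del-\hat R^\del-E_n}_p\le\frac Cn\nrm\U_p,\qquad p\ge2.
\end{equation}
Moreover, $|(R-\hat R)-(R^\del-\hat R^\del)|\le\frac1n\sum_i\tilde b(Z_i)$, where
\[
\tilde b(x)=b(x,x)+\E b(x,Z_1)+\E b(Z_1,x)+\E b(Z_1,Z_2).
\]
Conversely, let $b$, $\mu$ and $n$ be arbitrary, and append an independent fair label to each example. Then some $b$-stable algorithm has $E_n=0$ and $R^\del-\hat R^\del$ distributed exactly as $\U/n$.
\end{theorem}
\begin{proof}
The functions
\[
h_i=u_i(S,Z_i)-\bar u(Z_i)-\int\big(u_i(S,z)-\bar u(z)\big)\,d\mu(z)
\]
are doubly centered, and $R^\del-\hat R^\del-E_n=-\frac1n\sum_ih_i$. They have the envelope $\Omega_{ij}=\sum_{\pm,\pm}b(Z_i^\pm,Z_j^\pm)$ for $i\ne j$, with zero diagonal. For $i\ne j$, this entry is four times the average of $b(Z_i^{\eps_i},Z_j^{\eps_j})$ over $\eps$. Hence (\ref{eq:coupled}) and Jensen's inequality give $\nrm{\Q(\Omega)}_p\le12\nrm\U_p$, and (\ref{eq:stab}) follows from Theorem~\ref{thm:main}.

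The second claim follows from $|u(S,z)-u_i(S,z)|\le b(z,Z_i)+\E b(z,Z_1)$, used once at $z=Z_i$ and once integrated over $z$.

For the converse, denote the labels by $Y_j\in\{\pm1\}$. Take the kernel rule with linear loss, $u(S,(z,y))=-y\sum_jY_j\,b(z,Z_j)$. It is $b$-stable, $\bar u=0$, $R^\del=0$, and $-n\hat R^\del=\sum_{i\ne j}Y_iY_j\,b(Z_i,Z_j)$.
\end{proof}

Every moment bound for $U$-statistics thus becomes a generalization bound. For a bounded kernel, the inequality of \citet{GLZ00}, after decoupling, bounds the right side of (\ref{eq:stab}) by a constant times
\[
\sqrt p\nrm b_{L_2(\mu\otimes\mu)}+p\nrm b_{L_2(\mu)\to L_2(\mu)}+\frac{p^{3/2}}{\sqrt n}\nrm b_{\infty,2}+\frac{p^2}n\nrm b_\infty .
\]
Here $\nrm b_{\infty,2}$ is the largest $L_2(\mu)$ norm of a section $b(z,\cdot)$ or $b(\cdot,z)$. The linear growth in $p$ of (\ref{eq:unif}) is therefore governed by the operator norm of the kernel.

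Suppose next that the algorithm is $\beta$-totally Lipschitz stable. This means that $u$ is $\beta$-Lipschitz in each of its $n+1$ arguments, for a metric $\rho$ of subgaussian diameter $\Delta$. By the triangle inequality, the algorithm is $b$-stable with $b(z,x)=\beta\,\E\rho(x,Z_1)$. Apart from a diagonal term, $\U$ is then a product of two subgaussian sums, so $\nrm\U_p\lesssim\beta\Delta pn$. Also $\nrm{E_n}_p\lesssim\beta\Delta\sqrt{p/n}$ and $\Vert\tilde b(Z_1)\Vert_p\lesssim\beta\Delta\sqrt p$. Altogether $\Vert R-\hat R\Vert_p\lesssim\beta\Delta p$, in place of the deviation $\beta\Delta\sqrt{pn}$ in \citet[Theorem 2]{K14}.

\section{Dependent samples}\label{sec:dep}
Let $\xi_1,\dots,\xi_N$ be independent variables in spaces with metrics $d_1,\dots,d_N$. Suppose that they generate the sample through $Z_t=F_t(\xi)$, $t\in[n]$, where
\[
\rho\big(F_t(y),F_t(y')\big)\le\sum_j\Gamma_{tj}\,d_j(y_j,y_j').
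\]
The column sum $a_j=\sum_t\Gamma_{tj}$ is a pathwise analogue of the transportation coefficients of \citet{K14}. About the loss we assume that
\begin{align}
|u(s,z)-u(s,z')|&\le L\rho(z,z'),\label{eq:lip1}\\
|u(s,z)-u(s,z')-u(s',z)+u(s',z')|&\le\gamma\,\rho(z,z')\sum_t\rho(s_t,s_t').\label{eq:lip2}
\end{align}
A $\gamma$-uniformly stable algorithm with loss in $[0,M]$ satisfies these conditions for the discrete metric, with constants $M$ and $2\gamma$.

For an unbounded example, minimize $\frac1n\sum_t\ell(w,z_t)+\alpha|w|^2$ over a closed convex set, with $\ell$ convex and differentiable in $w$. Suppose that $\ell(w,\cdot)$ and $\nabla_w\ell(w,\cdot)$ are $1$-Lipschitz for every $w$ in the set. Strong convexity then gives (\ref{eq:lip1}) and (\ref{eq:lip2}) with $L=1$ and $\gamma=1/(2\alpha n)$.

The risk is now $R=\frac1n\sum_t\int u(S,z)\,d\mu_t(z)$, where $\mu_t$ is the law of $Z_t$, and we assume that it is integrable. Abbreviate $d_j=d_j(\xi_j^+,\xi_j^-)$.

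\begin{theorem}\label{thm:dep}
Let $X=\sum_ja_j\eta_jd_j$. Let $B=B(\xi^+,\xi^-)$ be a nonnegative matrix with $B_{jl}\ge\sum_t\min\{\Gamma_{tj}d_j,\Gamma_{tl}d_l\}$ for $j\ne l$. Then for $p\ge2$,
\[
n\Vert R-\hat R\Vert_p\lesssim\gamma\nrm X_{2p}^2+L\nrm X_p+L\nrm{\Q(B)}_p .
\]
\end{theorem}
\begin{proof}
Put $\Phi(s,y)=\sum_tu(s,F_t(y))$. With $s$ frozen and $\zeta$ an independent copy of $\xi$, define the martingale differences
\[
D_j(s,y)=\E\big[\Phi(s,y_1^j\zeta_{j+1}^N)-\Phi(s,y_1^{j-1}\zeta_j^N)\big].
\]
Then $n(\hat R-R)=\sum_jD_j(S,\xi)$. Let $S^{(j)}$ be the sample generated after replacing $\xi_j$ by a fresh copy, and set $f_j(\xi)=\E[D_j(S^{(j)},\xi)\mid\xi]$. Since $S^{(j)}$ does not involve $\xi_j$, we have $\E[f_j\mid\xi_{-j}]=0$.

By (\ref{eq:lip2}), $|D_j(S,\xi)-f_j|\le\gamma a_j^2\,\E[d_j(\xi_j,\zeta_j)\mid\xi]^2$. Two applications of Jensen's inequality bound the $L_p$ norm of the sum of these errors by
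\[
\gamma\Big\Vert\sum_ja_j^2d_j^2\Big\Vert_p\le\gamma\nrm X_{2p}^2 .
\]
The function $k_j=\E[f_j\mid\xi_j]$ is centered, and it is $La_j$-Lipschitz by (\ref{eq:lip1}). Symmetrization and the contraction principle give $\Vert\sum_jk_j\Vert_p\le L\nrm X_p$.

It remains to treat the doubly centered family $h_j=f_j-k_j$. The difference $\partial_jf_j$ is an average of expressions
\[
\sum_t\big[u(s,F_t(y^+))-u(s,F_t(y^-))\big],
\]
where $y^\pm$ differ only in having $j$th coordinate $\xi_j^\pm$. Switching $\xi_l$ has two effects. It moves $s$ by a total distance of at most $a_ld_l$, which changes the expression by at most $\gamma a_jd_j\,a_ld_l$. It may also change the $l$th coordinate of $y^\pm$, which changes the $t$th term by at most $2L\min\{\Gamma_{tj}d_j,\Gamma_{tl}d_l\}$. Hence $\Omega_{jl}=\gamma a_jd_j\,a_ld_l+2LB_{jl}$ is an envelope. Its quadratic form is $\gamma XX'+2L\Q(B)$, where $X'=\sum_la_l\eta_l'd_l$. Theorem~\ref{thm:main} and the Cauchy--Schwarz inequality finish the proof.
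\end{proof}

\begin{corollary}\label{cor:contr}
Suppose that $N=n$, that $\Gamma_{tj}\le1$, and that the row and column sums of $(\sqrt{\Gamma_{tj}})$ are at most $\tau$, where $\tau\ge1$. If every $\xi_j$ has subgaussian diameter at most $\Delta$, then
\[
\Vert R-\hat R\Vert_p\lesssim\tau^2\Big(\gamma\Delta^2p+L\Delta\sqrt{p/n}\Big),\qquad2\le p\le n.
\]
\end{corollary}
\begin{proof}
Since $a_j\le\tau$, we have $\nrm X_{2p}\lesssim\tau\Delta\sqrt{pn}$. Take $B_{jl}=c_{jl}\sqrt{d_jd_l}$, where $c_{jl}=\sum_t\sqrt{\Gamma_{tj}\Gamma_{tl}}$ for $j\ne l$ and $c_{jj}=0$. The symmetric matrix $(c_{jl})$ has row sums at most $\tau^2$. So its operator norm is at most $\tau^2$ and its Frobenius norm is at most $\tau^2\sqrt n$. The variables $\eta_j\sqrt{d_j/\Delta}$ are subgaussian with an absolute constant, and (\ref{eq:hw}) gives $\nrm{\Q(B)}_p\lesssim\tau^2\Delta\sqrt{pn}$.
\end{proof}

The corollary covers the autoregression $Z_t=\theta Z_{t-1}+\xi_t$ with $|\theta|<1$, a fixed initial value and subgaussian noise. There $\tau=(1-\sqrt{|\theta|})^{-1}$. The Gaussian part of Theorem~\ref{thm:main} is what makes this proof work: a Frobenius bound for $B$ would give $p/\sqrt n$ instead of $\sqrt{p/n}$.

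We turn to Markov chains, for which no Lipschitz representation is assumed. For a transition kernel $P$ with stationary law $\pi$, let $\tmix$ be the least $t\ge1$ such that $P^t(x,\cdot)$ is within total variation distance $1/4$ of $\pi$ for all $x$.

\begin{theorem}\label{thm:markov}
Let $Z_1,\dots,Z_n$ be a stationary Markov chain, not necessarily reversible, with $\tmix<\infty$. Let the algorithm be $\gamma$-uniformly stable with loss in $[0,M]$, and let $R=\int u(S,z)\,d\pi(z)$. Then for $p\ge2$,
\[
\Vert R-\hat R\Vert_p\lesssim\gamma\,\tmix\,p+M\sqrt{\tmix\,p/n}.
\]
\end{theorem}
\begin{proof}
Put $m=2\tmix$ and $N=\lceil n/m\rceil$. We may assume that $p\le n/m$, since $|R-\hat R|\le M$. Then $p\le N\le2n/m$.

\emph{Regeneration.} We first recall why mixing implies minorization \citep{ALW97}. Let $q(x,\cdot)$ be the density of the minimum of the measures $P^{\tmix}(x,\cdot)$ and $\pi$ with respect to $\pi$. Then $0\le q\le1$ and $\int q(x,z)\,d\pi(z)\ge3/4$. Since $ab\ge a+b-1$ on $[0,1]^2$,
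\[
P^m(x,dy)\ge\Big(\int q(x,z)q(z,y)\,d\pi(z)\Big)\pi(dy)\ge\Big(\int q(z,y)\,d\pi(z)-\tfrac14\Big)_+\pi(dy).
\]
The last measure has mass at least $1/2$. So $P^m(x,\cdot)=\frac12\pi_0+\frac12P_0(x,\cdot)$ for some probability measure $\pi_0$ and some Markov kernel $P_0$.

Generate the chain by splitting \citep{Num78}. Draw $Z_0$ from $\pi$, and toss a fair coin for each $k\ge1$. On heads, draw $Z_{km}$ from $\pi_0$, and on tails draw it from $P_0(Z_{(k-1)m},\cdot)$. Then fill in the $k$th \emph{block}, consisting of the times $(k-1)m<t\le km$, from its conditional law given $Z_{(k-1)m}$ and $Z_{km}$, using an auxiliary uniform variable. Let $k_0=0$, and let $k_1<k_2<\cdots$ be the positions of the heads. The gaps $\ell_j=k_{j+1}-k_j$ are iid geometric variables with mean $2$.

\emph{Given the coins.} Let $\xi_j$ consist of the values $Z_{km}$ and the auxiliary variables with $k_j\le k<k_{j+1}$. Conditionally on the coins, the $\xi_j$ are independent, and only $\xi_0,\dots,\xi_N$ can affect the sample. Each $\xi_j$ affects at most $\ell_j+1$ blocks. Two of them affect a common block only if they are consecutive, and then they share just one.

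Apply Theorem~\ref{thm:dep} conditionally, with discrete metrics, $a_j\le2m\ell_j$ and $B_{jl}=m\mathbf 1_{\{|j-l|=1\}}$. By (\ref{eq:hw}), $\nrm{\Q(B)}_p\lesssim m\sqrt{pN}$. After averaging over the coins, the contraction principle and Bernstein's inequality give
\[
\nrm X_{2p}\le2m\Big\Vert\sum_{j=0}^N\eta_j\ell_j\Big\Vert_{2p}\lesssim m\sqrt{pN}.
\]
Let $\omega$ be the sum over $t\le n$ of the conditional laws of $Z_t$ given the coins. We have shown that
\[
\Big\Vert\int u(S,z)\,d\omega(z)-n\hat R\Big\Vert_p\lesssim\gamma m^2pN+Mm\sqrt{pN}.
\]

\emph{Removing the coins.} It remains to prove that the variation norm of $\omega-n\pi$ is $O(m\sqrt{pN})$ in $L_p$. Since $\E\omega=n\pi$, it suffices by Jensen's inequality to prove this with some other deterministic measure in place of $n\pi$.

For $j\ge1$, the conditional laws in the blocks $k_j+1,\dots,k_{j+1}$ add up to a measure $\omega_{\ell_j}$. This measure has mass $m\ell_j$ and depends only on $\ell_j$. Let $J=\lfloor N/2\rfloor$ and $\omega'=\sum_{j=1}^J\omega_{\ell_j}$. Comparing the two ranges of times, we see that the norm of $\omega-\omega'$ is at most
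\[
m\Big(2k_1+2+\Big|\sum_{j=1}^J(\ell_j-2)\Big|\Big),
\]
which is $O(m\sqrt{pN})$ in $L_p$.

Let $J_\ell$ be the number of $j\in[J]$ with $\ell_j=\ell$. The norm of $\omega'-\E\omega'$ is at most $m\psi$, where $\psi=\sum_\ell\ell\,|J_\ell-\E J_\ell|$. We have $\E\psi\le\sum_\ell\ell\sqrt{J2^{-\ell}}\lesssim\sqrt J$. The $j$th martingale difference of $\psi$ is at most $\ell_j+2$ in absolute value. Bernstein's inequality for martingales therefore gives $\nrm\psi_p\lesssim\sqrt{pJ}+p\lesssim\sqrt{pN}$. Dividing all of these estimates by $n$ proves the theorem.
\end{proof}

For $\tmix=1$, this is the optimal bound (\ref{eq:unif}). In general, it is the bound that (\ref{eq:unif}) gives for $n/\tmix$ independent examples, each repeated $\tmix$ times.

\section{Other Orlicz norms}\label{sec:orlicz}
The constant in Theorem~\ref{thm:main} does not depend on $p$, and this lets us pass from moments to arbitrary Young functions. The passage from moments to tails follows \citet{AMS93}.

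\begin{theorem}\label{thm:orlicz}
Let $(h_i)$ be doubly centered with envelope $\Omega$. For every convex $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$,
\[
\E\,\Psi\Big(c\,\Big|\sum_ih_i\Big|\Big)\le\E\,\Psi\big(|\Q(\Omega)|\big).
\]
\end{theorem}
\begin{proof}
By the symmetrization leading to (\ref{eq:sym}), it suffices to prove this for $G$ on the cube, with a deterministic $\Omega\ne0$. Write $\Q=\Q(\Omega)$, and let $G^*,\Q^*$ be the decreasing rearrangements of $|G|,|\Q|$.

For $0<s<1/144$, choose $p>2$ with $12^{-p}=s$. Since $2e^{-3p}\le s$, Lemmas~\ref{lem:lower} and~\ref{lem:tail} together with (\ref{eq:scale}) give $G^*(s)\le32\Nn_{3p}\lesssim\nrm\Q_p$. On the other hand, the Paley--Zygmund inequality and (\ref{eq:hyper}) give
\[
\P\big(|\Q|>\nrm\Q_p/2\big)\ge(1-2^{-p})^2\,9^{-p}>s .
\]
Hence $G^*\le C\Q^*$ on $(0,1/144)$. By monotonicity,
\[
\E\Psi(|G|/C)\le144\int_0^{1/144}\Psi(G^*(s)/C)\,ds\le144\,\E\Psi(|\Q|).
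\]
Convexity absorbs the factor $144$ into the constant.
\end{proof}

\section{Discussion}\label{sec:disc}
Up to an absolute constant, a matrix of sensitivities constrains a doubly centered sum exactly as it constrains a quadratic form. This settles the independent case at the level of envelopes, and it gives logarithm-free bounds for two standard classes of dependent data. Our method leaves the following questions open.
\begin{itemize}
\item[(i)] The envelope takes absolute values, and a maximum over hybrids, separately in each entry. Does the Hanson--Wright bound survive if one controls only the two norms of the signed matrix $(\partial_jg_i(\eps))$ at each point $\eps$?
\item[(ii)] Theorem~\ref{thm:main} concerns real-valued sums. Is there a version for Hilbert spaces, where (\ref{eq:frob}) is known?
\item[(iii)] Section~\ref{sec:dep} represents the sample through independent variables. We do not know whether bounded transportation coefficients in the sense of \citet{K14}, which provide only pairwise couplings, suffice for a bound of the form (\ref{eq:unif}).
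\item[(iv)] Our constant is large, and we have not tried to optimize it. What is its best value?
\end{itemize}

\small
\begin{thebibliography}{99}
\bibitem[Aldous et~al.(1997)]{ALW97} D.~Aldous, L.~Lov\'asz and P.~Winkler. Mixing times for uniformly ergodic Markov chains. \emph{Stochastic Process. Appl.}, 71, 1997.
\bibitem[Asmar and Montgomery-Smith(1993)]{AMS93} N.~Asmar and S.~Montgomery-Smith. On the distribution of Sidon series. \emph{Ark. Mat.}, 31, 1993.
\bibitem[Bousquet and Elisseeff(2002)]{BE02} O.~Bousquet and A.~Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.}, 2, 2002.
\bibitem[Bousquet et~al.(2020)]{BKZ20} O.~Bousquet, Y.~Klochkov and N.~Zhivotovskiy. Sharper bounds for uniformly stable algorithms. In \emph{COLT}, 2020.
\bibitem[Deng et~al.(2021)]{DHS21} Z.~Deng, H.~He and W.~Su. Toward better generalization bounds with locally elastic stability. In \emph{ICML}, 2021.
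\bibitem[Dewasurendra(2026)]{D26} P.~Dewasurendra. The sharp tail of uniform stability. arXiv:2608.24098, 2026.
\bibitem[Feldman and Vondr\'ak(2018)]{FV18} V.~Feldman and J.~Vondr\'ak. Generalization bounds for uniformly stable algorithms. In \emph{NeurIPS}, 2018.
\bibitem[Feldman and Vondr\'ak(2019)]{FV19} V.~Feldman and J.~Vondr\'ak. High probability generalization bounds for uniformly stable algorithms with nearly optimal rate. In \emph{COLT}, 2019.
\bibitem[Fu et~al.(2023)]{Fu23} S.~Fu, Y.~Lei, Q.~Cao, X.~Tian and D.~Tao. Sharper bounds for uniformly stable algorithms with stationary mixing process. In \emph{ICLR}, 2023.
\bibitem[Gin\'e et~al.(2000)]{GLZ00} E.~Gin\'e, R.~Lata{\l}a and J.~Zinn. Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, 2000.
\bibitem[G\"otze et~al.(2021)]{GSS21} F.~G\"otze, H.~Sambale and A.~Sinulis. Concentration inequalities for bounded functionals via log-Sobolev-type inequalities. \emph{J. Theoret. Probab.}, 34, 2021.
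\bibitem[Kempe et~al.(2003)]{KKT03} D.~Kempe, J.~Kleinberg and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.
\bibitem[Kontorovich(2014)]{K14} A.~Kontorovich. Concentration in unbounded metric spaces and algorithmic stability. In \emph{ICML}, 2014. Theorem numbers refer to the 2013 arXiv version.
\bibitem[Kutin and Niyogi(2002)]{KN02} S.~Kutin and P.~Niyogi. Almost-everywhere algorithmic stability and generalization error. In \emph{UAI}, 2002.
\bibitem[Lata{\l}a(1999)]{L99} R.~Lata{\l}a. Tail and moment estimates for some types of chaos. \emph{Studia Math.}, 135, 1999.
\bibitem[Marton(1996)]{M96} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.}, 6, 1996.
\bibitem[Maurer(2017)]{M17} A.~Maurer. A second-order look at stability and generalization. In \emph{COLT}, 2017.
\bibitem[Maurer and Pontil(2021)]{MP21} A.~Maurer and M.~Pontil. Concentration inequalities under sub-Gaussian and sub-exponential conditions. In \emph{NeurIPS}, 2021.
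\bibitem[Mohri and Rostamizadeh(2010)]{MR10} M.~Mohri and A.~Rostamizadeh. Stability bounds for stationary $\varphi$-mixing and $\beta$-mixing processes. \emph{J. Mach. Learn. Res.}, 11, 2010.
\bibitem[Nguyen-Cung and Nguyen(2026a)]{NN26a} T.~Nguyen-Cung and B.~T.~Nguyen. Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870, 2026.
\bibitem[Nguyen-Cung and Nguyen(2026b)]{NN26b} T.~Nguyen-Cung and B.~T.~Nguyen. Algorithmic stability I: Concentration in Hilbert space. arXiv:2611.39677, 2026.
\bibitem[Nummelin(1978)]{Num78} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 43, 1978.
\bibitem[O'Donnell(2014)]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Rudelson and Vershynin(2013)]{RV13} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.}, 18, 2013.
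\bibitem[\"Ust\"unel and Zakai(2000)]{UZ00} A.~S.~\"Ust\"unel and M.~Zakai. \emph{Transformation of Measure on Wiener Space}. Springer, 2000.
\bibitem[Yuan and Li(2023)]{YL23} X.-T.~Yuan and P.~Li. Exponential generalization bounds with near-optimal rates for $L_q$-stable algorithms. In \emph{ICLR}, 2023.
\end{thebibliography}

\end{document}
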